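\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qd}{\mathbb R_+^2}
\newcommand{\hb}{\mathsf h}
\newcommand{\cb}{\mathsf c}
\newcommand{\Ho}{\mathsf H}
\newcommand{\Co}{\mathsf C}
\newcommand{\oo}{\mathbf o}
\newcommand{\bb}{\mathbf b}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}

\title[Planar maps weighted by the Tutte polynomial]{Planar maps weighted by the Tutte polynomial: the Berker--Kadanoff phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

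\begin{abstract}
Tutte (1971) began the study of the sum $\mathcal Z_n(x,y)$ of the Tutte polynomials of all rooted planar maps with $n$ edges. We prove that for every $(x,y)\in[0,1)^2$ other than the origin, $\mathcal Z_n(x,y)\sim Ct^{-n}n^{-1-\kappa/4}$, where $\kappa\in(8,12)$ is given by $2\cos(4\pi/\kappa)=\sqrt{(1-x)(1-y)}$. We also prove that the walk which encodes such a map, together with a spanning tree weighted by its activities, converges to a Brownian excursion in the quadrant with correlation $-\cos(4\pi/\kappa)$. This excursion encodes space-filling SLE$_\kappa$ on a Liouville quantum gravity sphere. The model is therefore critical on an open set of parameters, with exponents that depend only on $q=(1-x)(1-y)$. This is the random planar map form of the Berker--Kadanoff phase predicted for the antiferromagnetic Potts model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

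\subsection{Overview}

The \emph{Tutte polynomial} of a planar map $M$ is
\[
T_M(x,y)=\sum_S (x-1)^{k(S)-1}(y-1)^{k(S^*)-1}.
\]
The sum is over sets $S$ of edges of $M$, $S^*$ is the set of dual edges which cross no edge of $S$, and $k$ counts the components of a spanning subgraph. Up to normalization, $T_M$ is the partition function of the Fortuin--Kasteleyn (FK), or Potts, model with cluster weight $q=(x-1)(y-1)$ and edge weight $y-1$. We study
\[
\mathcal Z_n(x,y)=\sum_M T_M(x,y),
\]
where $M$ ranges over rooted planar maps with $n$ edges. The polynomial correction to the exponential growth of $\mathcal Z_n$ identifies the universality class of the corresponding random map.

Tutte~\cite{Tut71} found a functional equation for the generating function of these sums. Bernardi and Bousquet-M\'elou proved that this function is differentially algebraic~\cite{BBM17}, and algebraic for special values of $q$~\cite{BBM11}. There are also solutions in terms of elliptic functions~\cite{GJSZ12,BBG12}. It is hard to read off asymptotics from these descriptions, and the known results concern special parameters. Examples are spanning trees~\cite{Mul67}, bipolar orientations~\cite{Bax01}, and spanning forests of regular maps~\cite{BMC15}.

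Much more is known on the ferromagnetic self-dual line $x=y=1+\sqrt q$, where Sheffield~\cite{She16} encodes the map by a word with independent letters. For $q\in(0,4)$, Gwynne, Mao and Sun~\cite{GMS} proved convergence of the cone times of the associated walk. Gwynne and Sun then found the exponent of $\mathcal Z_n$~\cite{GS17} and the finite-volume scaling limit~\cite{GS15}. For recent work on this line see~\cite{BD25,DHPW25,OAI26}. In the ferromagnetic regime one has to tune to this line to see these exponents.

The prediction for negative edge weights is quite different. Saleur~\cite{Sal91} argued that on a regular lattice there is a whole interval of critical temperatures, the \emph{Berker--Kadanoff phase}, whose exponents are those of the second self-dual point $x=y=1-\sqrt q$. For $x,y\in[0,1)$ the model can be written with nonnegative weights as a model of spanning trees. When $x=y$, Kassel and Wilson~\cite{KW16} conjectured that these trees are described by SLE$_\kappa$ with
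\begin{equation}\label{eq-kappa}
2\cos(4\pi/\kappa)=\sqrt q,\qquad \kappa>8 .
\end{equation}
Gwynne, Kassel, Miller and Wilson~\cite{GKMW18} proved the corresponding infinite-volume result for random planar maps, again for $x=y$, and left the finite-volume case open. To our knowledge, neither the exponent of $\mathcal Z_n$ nor a scaling limit has been established off the diagonal of the open unit square.

We obtain both throughout the square (Theorems~\ref{thm-count} and~\ref{thm-limit}). The main obstacle is that for $x\ne y$ the weights do not come from a word with independent letters, and even their exponential growth rate is not known in advance.

Our starting point is the idea of~\cite{GMS} that the orders which take the freshest burger are the $\pi/2$-cone times of the walk, and that the Brownian cone exponent $\mu=\kappa/8$ can be transferred to the word. The transfer is made by cutting the word at geometrically spaced times and applying a scaling limit to each piece. In~\cite{GMS} one has $\mu<1$, and macroscopic cone times survive in the limit. Here $\mu>1$, so the same method shows that long cone intervals have summable weight. The interaction is then effectively local, which allows us to obtain sharp asymptotics. The scaling limit needed to start this argument comes from a factorization identity (Lemma~\ref{lem-identity}), which forces both criticality and the value of the correlation.

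Two other ideas are borrowed. Cutting a word at its freshest burger goes back to~\cite{She16}, and related reductions to walks with independent steps appear in~\cite{BLR17,KMSW19}. Our use of a strong coupling after time $n^{1-\ep}$, and the joining of two conditioned walks by a local limit theorem, follow Denisov and Wachtel~\cite{DW15}. Their theorems do not apply directly: they assume a moment of order $2\mu$, which we do not have, and our steps have random durations.

\subsection{Weighted inventory model}\label{sec-model}

We use words in the burgers $\hb,\cb$ and the orders $\Ho,\Co$. Each order is matched to the latest earlier burger of its type which is still unmatched, if there is one. The unmatched burgers of a word form its \emph{stack}, and the latest of them is the \emph{top}. An order is \emph{active} if it is matched to the top of the stack of the letters before it. Let $a_1(w)$ and $a_2(w)$ be the numbers of active orders $\Ho$ and $\Co$ in $w$.

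The \emph{walk} of $w$ starts at $0$ and takes the step $e_1,e_2,-e_1,-e_2$ for the letter $\hb,\cb,\Ho,\Co$, respectively. Let $D(w)$ be its endpoint. The vectors $\oo(w)$ and $\bb(w)$ count the unmatched orders and the unmatched burgers of the two types. Thus $-\oo(w)$ is the coordinatewise minimum of the walk, and $\bb(w)=D(w)+\oo(w)$. We use the same notation for continuous paths. An \emph{excursion} is a word with $\oo=\bb=0$.

Mullin's bijection~\cite{Mul67} identifies excursions of length $2n$ with rooted planar maps with $n$ edges carrying a spanning tree. The two coordinates of the walk are the contour functions of the tree and of the dual tree. For each map $M$,
\begin{equation}\label{eq-activity}
T_M(x,y)=\sum_{w\text{ encoding }M}x^{a_1(w)}y^{a_2(w)} .
\end{equation}
This is an expansion by embedding activities; see~\cite{Ber08,GKMW18}. It can be read off from~\cite[Section 4.1]{She16}, where excursions with a marked set of active orders are put in bijection with pairs $(M,S)$. There are $k(S)+k(S^*)-2$ marks. The tree is obtained from $S$ by adding an edge for each marked $\Ho$ and deleting one for each marked $\Co$. At least $k(S)-1$ additions and $k(S^*)-1$ deletions are needed, so these are the exact numbers. Summing over the marks gives~\eqref{eq-activity}.

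\subsection{Statement of the results}

Fix $(x,y)\in[0,1)^2\setminus\{(0,0)\}$. Let $q=(1-x)(1-y)$, and let $\kappa\in(8,12)$ be as in~\eqref{eq-kappa}. The origin is excluded because $\mathcal Z_n(0,0)=0$ for $n\geq1$.

\begin{thm}\label{thm-count}
There are constants $t,C\in(0,\infty)$, depending on $(x,y)$, such that
\[
\mathcal Z_n(x,y)\sim C\,t^{-n}\,n^{-1-\kappa/4},\qquad\text{where}\quad \frac\kappa4=\frac{\pi}{\arccos(\sqrt q/2)} .
\]
\end{thm}

\begin{thm}\label{thm-limit}
Sample an excursion $w$ of length $2n$ with probability proportional to $x^{a_1(w)}y^{a_2(w)}$, so that its map has law proportional to $T_M(x,y)$. For $s\in[0,2]$, let $Z^n(s)$ be $n^{-1/2}$ times the position of its linearly interpolated walk at time $ns$. There is a planar Brownian motion $B$ whose coordinates have positive variances and correlation
\[
-\cos(4\pi/\kappa)=-\tfrac12\sqrt{(1-x)(1-y)},
\]
such that $Z^n$ converges in law, in the uniform topology, to the excursion $\dot B$ of $B$ of duration $2$ in the first quadrant.
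\end{thm}

The process $\dot B$ is defined in Section~\ref{sec-bm}. Up to a rescaling of time and of each coordinate, it encodes a Liouville quantum gravity sphere with parameter $4/\sqrt\kappa$, decorated by space-filling SLE$_\kappa$~\cite{DMS21,MS19,GHMS17}. Theorem~\ref{thm-limit} is thus a convergence statement in the peanosphere sense. It makes no claim about the metric or the conformal structure of the map. No knowledge of SLE is needed for the proofs.

\begin{cor}\label{cor-dfinite}
If $x$ and $y$ are rational, then $\sum_n\mathcal Z_n(x,y)z^n$ satisfies no nontrivial linear differential equation with polynomial coefficients.
\end{cor}

The constants $t$ and $C$ are described in Proposition~\ref{prop-critical} and in~\eqref{eq-constant}. We do not have closed forms for them, except that $t=1/(8+8y)$ when $x=y$.

\subsection{Basic notation}

The length of a word is $|w|$, and $\|\cdot\|$ is the $\ell^1$ norm. Inequalities between vectors are coordinatewise, $\one=(1,1)$, and $\Qd$ is the closed first quadrant. We write $a\preceq b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\preceq b\preceq a$. The positive constants $c,C$ may change from line to line. By symmetry we assume from now on that $y>0$.

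\subsection{Outline}

In Section~\ref{sec-critical} we find weights under which words are built from the steps of a centered random walk, and we compute its correlation. In Section~\ref{sec-estimates} we transfer the Brownian cone exponent to words and deduce a coupling and a local limit theorem. Section~\ref{sec-meander} gives sharp asymptotics for walks which stay in the quadrant. In Section~\ref{sec-excursion} we join two such walks and prove the main results. Appendix~\ref{sec-index} lists the recurring symbols.

\section{Critical weights}\label{sec-critical}

In this section we introduce three auxiliary parameters and tune them to a critical point. For $t,u,v>0$, give the letters $\hb,\cb,\Ho,\Co$ the weights $t/u,\,t/v,\,u,\,v$. Let $m(w)$ be the product of the weights of the letters of $w$, multiplied by $x^{a_1(w)}y^{a_2(w)}$. The excursions of length $2n$ have total weight $t^n\mathcal Z_n$, for every choice of $u$ and $v$.

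\subsection{Blocks and cone words}

\begin{defn}
A \emph{cone word} is a word, possibly empty, with $\bb(w)=0$. A nonempty cone word is \emph{irreducible} if no nonempty proper prefix of it is a cone word. A \emph{block} is a word whose first letter is a burger and is its only unmatched burger. A \emph{chain} is a concatenation of zero or more blocks.
\end{defn}

The walk of a cone word is always at least its final value, so it ends at a $\pi/2$-cone time in the sense of~\cite{GMS}. A block starting with $\hb$ has $D=(1,-k)$, and one starting with $\cb$ has $D=(-k,1)$, for some $k\ge0$. After its first step, the walk of a block is at least its final value. Hence the coordinatewise minima of the walk of a chain are attained at block boundaries.

\begin{lem}\label{lem-decomp}
\begin{enumerate}
\item Every word is uniquely a cone word followed by a sequence of blocks. Every cone word is uniquely a concatenation of irreducible ones. A prefix of a chain is a chain.
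\item We have $m(ww')\le m(w)m(w')$, with equality if $w$ is a cone word or $w'$ is a chain.
\end{enumerate}
\end{lem}
\begin{proof}
If the stack is nonempty, the suffix starting at its top is a block, and no other suffix is a block. Remove this suffix and repeat. It follows that chains are exactly the words all of whose nonempty prefixes have nonempty stacks. A cone word is decomposed by cutting it whenever its stack is empty.

Placing $w$ before $w'$ does not change the matchings within $w'$. It can only turn an inactive order of $w'$ into an active one, and only if that order is read while the stack of $w'$ is empty and the stack of $w$ is nonempty. Since $x,y\le1$, this proves (2).
\end{proof}

Let $W$, $G$ and $L$ be the total weights of all words, of irreducible cone words, and of blocks. They are functions of $(t,u,v)$ with values in $(0,\infty]$, and $G\geq u+v$. Separating the two types of blocks gives
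\[
L=P(v)/u+Q(u)/v,
\]
where $P$ and $Q$ are power series in $t$ and the displayed variable, with nonnegative coefficients. By Lemma~\ref{lem-decomp}, $W<\infty$ if and only if $G<1$ and $L<1$, and in that case $1/W=(1-G)(1-L)$.

\begin{lem}\label{lem-identity}
Whenever $G$ and $L$ are finite,
\begin{equation}\label{eq-identity}
(1-G)(1-L)=K:=1-\frac tu-\frac tv-u-v+(1-x)P(v)+(1-y)Q(u).
\end{equation}
\end{lem}
\begin{proof}
We work with formal series in the four letter weights. A word with top $\hb$ is an arbitrary word followed by a block starting with $\hb$, so these words have weight $WP(v)/u$. Appending $\Ho$ to such a word multiplies its weight by $xu$ rather than by $u$. The same holds for $\cb$. Decomposing by the last letter gives
\[
W=1+W\left(t/u+t/v+u+v-(1-x)P(v)-(1-y)Q(u)\right).
\]
So $WK=1$, and~\eqref{eq-identity} holds as an identity of formal series. It therefore holds wherever the series converge.
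\end{proof}

The point of~\eqref{eq-identity} is that $K$ is the sum of a function of $u$ and a function of $v$.

\subsection{The critical block law}

When $L=1$, the weight $m$ is a probability measure on blocks. We then write $\xi=(\xi_1,\xi_2)$ and $J$ for the displacement and the length of a random block.

\begin{prop}\label{prop-critical}
Let $t$ be the supremum of the $t'$ such that $W(t',u',v')<\infty$ for some $u',v'$. There exist $u,v>0$ such that $G=L=1$ at $(t,u,v)$, $\E J<\infty$, $\E\xi=0$, and
\begin{equation}\label{eq-cov}
\E\xi_1^2=\frac{2u}{(1-y)v},\qquad \E\xi_2^2=\frac{2v}{(1-x)u},\qquad \E\xi_1\xi_2=-1 .
\end{equation}
In particular, the correlation of $\xi_1$ and $\xi_2$ is $-\sqrt q/2$.
\end{prop}
\begin{proof}
\emph{Step 1: choice of the point.} The total weight of the words of length $n$ is submultiplicative in $n$. So $W<\infty$ if and only if this weight is less than $1$ for some $n\geq1$, and the set $\{W<\infty\}$ is open. It is nonempty, and on it all letter weights are less than $1$. Hence $t\in(0,1]$ and $W(t,\cdot,\cdot)\equiv\infty$.

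For $t'<t$, the lower semicontinuous function $W(t',\cdot,\cdot)$ has a finite minimum, attained in $[t',1]^2$. This is an interior local maximum of $K=1/W$, so $\partial_uK=0$ and $\partial_u^2K\le0$ there, and similarly for $v$. Let $(u,v)$ be a subsequential limit of these points as $t'\uparrow t$. By Fatou's lemma, at $(t,u,v)$ we have $G\le1$, $L\le1$, and
\begin{equation}\label{eq-fatou}
(1-y)Q'(u)\le 1-t/u^2,\qquad (1-y)Q''(u)\le 2t/u^3,
\end{equation}
with the analogous bounds for $P$. In particular, $K$ and $L$ are twice continuously differentiable on $(0,u]\times(0,v]$. All derivatives at $(u,v)$ below are one-sided.

\emph{Step 2: local analysis.} For small $r,s\ge0$, put
\[
A(r,s)=L(t,u-r,v-s)-1,\qquad \Gamma(r,s)=1-G(t,u-r,v-s).
\]
Since $G$ contains the terms $u+v$, we have $\Gamma\ge r+s$. Since $W=\infty$, it follows that $A\ge0$ for $(r,s)\neq 0$. So $A(0,0)=0$ and $L=1$.

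Next, $K=-A\Gamma$ is nonpositive and vanishes at $r=s=0$. This gives $\partial_uK\geq0$ at $(u,v)$, whereas~\eqref{eq-fatou} gives $\partial_uK\le0$. The same applies to $v$. Thus $\nabla K=0$, and because $K$ has no mixed terms,
\begin{equation}\label{eq-nomixed}
A(r,s)\Gamma(r,s)=k_1r^2+k_2s^2+o(r^2+s^2)
\end{equation}
for some constants $k_1,k_2$.

Suppose that the linear part $l_1r+l_2s$ of $A$ is nonzero. We have $l_1,l_2\ge0$, so~\eqref{eq-nomixed} shows that $\Gamma(r,r)=O(r)$. By monotone convergence, $G$ has finite first derivatives at $(u,v)$, and $\Gamma=g_1r+g_2s+o(r+s)$ with $g_1,g_2\ge1$. The coefficient of $rs$ in $A\Gamma$ is then $l_1g_2+l_2g_1>0$, contrary to~\eqref{eq-nomixed}. Hence $\nabla L=0$, which says that $\E\xi=0$.

The coefficient of $rs$ in $A$ is $-P'(v)/u^2-Q'(u)/v^2\neq0$. So~\eqref{eq-nomixed} also forces $\Gamma(0,0)=0$, that is, $G=1$. Now $A\Gamma=o(r^2+s^2)$, so $k_1=k_2=0$. We have shown that both inequalities in~\eqref{eq-fatou} are equalities, and likewise for $P$.

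\emph{Step 3: moments.} Write $\xi$ as $(1,-k)$ or $(-k,1)$, according to the type of the block. Then $\xi_1+\xi_2=1-k$ and $\xi_1\xi_2=-k$, so $\E\xi_1\xi_2=-1$. The variable $\xi_1(\xi_1-1)$ equals $k(k+1)$ for blocks starting with $\cb$ and vanishes for the others. Hence
\[
\E\xi_1^2=\frac{u^2Q''(u)+2uQ'(u)}{v}=\frac{2u}{(1-y)v},
\]
and symmetrically for $\xi_2$.

Finally, for $t'<t$ we have $K(t',u,v)\ge0=K(t,u,v)$. By the formula for $K$, the series $P(v)$ and $Q(u)$ decrease by at most $O(t-t')$ when $t$ is replaced by $t'$. So the number of burgers in a block has finite mean. As $J$ is at most $k$ plus twice this number, $\E J<\infty$.
\end{proof}

\begin{remark}
If $x=y$, then $W$ is symmetric and convex in $(\log u,\log v)$, so we may take $u=v$. Then $P(u)=u/2$ and $P'(u)=1/2$. The equations $K=\partial_uK=0$ give $u=1/(2+2y)$ and $t=1/(8+8y)$.
\end{remark}

From now on $t,u,v$ are as in Proposition~\ref{prop-critical}. We let $B$ be the Brownian motion with covariance matrix $\operatorname{Cov}(\xi)/\E J$ at time $1$, and we put
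\[
\mu:=\kappa/8\in(1,3/2).
\]

The weight of a chain is the probability that an iid sequence of blocks begins with it, whether the blocks are laid down from left to right or from right to left. By the renewal theorem, the total weight of the chains of length $n$ tends to $1/\E J$. It is positive for each $n$, so it is bounded below.

\section{Probabilistic estimates}\label{sec-estimates}

In this section we show that the weights of cone events are governed by the Brownian exponent $\mu$, up to factors $n^{o(1)}$. The resulting moment bounds then give a coupling and a local limit theorem.

\subsection{Brownian motion in the quadrant}\label{sec-bm}

A linear map takes $B$ to a standard Brownian motion, and the quadrant to a wedge of angle $\arccos(\sqrt q/2)=\pi/(2\mu)$. Let
\[
\Pi(z)=\PP\left(z+B([0,1])\subset\Qd\right).
\]
This function is Lipschitz on $\mathbb R^2$, because the minimum of each coordinate of $B$ has a bounded density. We use two known facts.

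First, the series expansion of the exit time distribution~\cite{BS97} gives
\begin{equation}\label{eq-Pi}
\Pi(z)=\Psi(z)+O(\|z\|^{2\mu+2})\qquad\text{as }z\to0 .
\end{equation}
Here $\Psi$ is continuous, homogeneous of degree $2\mu$, positive in the open quadrant, and zero elsewhere. The terms after the first in that series are $O(\|z\|^{4\mu})$, and $4\mu>2\mu+2$.

Second, as $z\to0$ in the open quadrant, $z+B$ conditioned to stay in $\Qd$ until time $1$ converges in law to the \emph{meander} $\widehat B$~\cite{Shi85,Gar09}. The point $\widehat B(1)$ has a bounded density $g$, which is positive in the open quadrant. Meanders of other durations are obtained by scaling.

Let $\varphi_s$ be the density of $B(s)$, and let $\Lambda=\int g^2$. The \emph{excursion} $\dot B$ is defined as follows. For $\eta\in(0,1)$, take two independent meanders of duration $1-\eta$, with endpoints $\zeta$ and $\zeta'$. Run the first forward from time $0$ and the second backward from time $2$, and join them by a Brownian bridge of duration $2\eta$. Then weight the law of this path by
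\begin{equation}\label{eq-excursion}
\Lambda^{-1}(1-\eta)^{-2\mu}\,\varphi_{2\eta}(\zeta'-\zeta)\,1\{\text{the bridge stays in }\Qd\}.
\end{equation}
By~\eqref{eq-Pi} and the Markov property, the result is a probability measure which does not depend on $\eta$.

\subsection{A dominating weight}

Since $G=1$, the total $m$-weight of all cone words is infinite. Inside an excursion, however, the orders of a subword meet older burgers, and some of them must then be active. The following weight takes this into account. Let
\[
m_*(w)=\sup_S\, m(Sw)/m(S),
\]
where $S$ ranges over words in $\hb,\cb$ such that every order of $Sw$ is matched. Adding burgers at the beginning of $S$ does not change this ratio. From this and Lemma~\ref{lem-decomp} we get
\begin{equation}\label{eq-submult}
m_*(ww')\le m_*(w)m_*(w'),\qquad m_*(w\chi)=m_*(w)m(\chi)\quad\text{for chains }\chi .
\end{equation}
Moreover, $m_*\leq m$, with equality for chains and for excursions. We write $m_*^n(E)$ for the total $m_*$-weight of the words of length $n$ with property $E$.

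\begin{lem}\label{lem-mass}
The total $m_*$-weight $C_*$ of all cone words is finite. For every bounded continuous function $f$,
\begin{equation}\label{eq-shape}
\sum_{\text{chains }\chi,\ |\chi|=n}m(\chi)\,f\left(\frac{\oo(\chi)}{\sqrt n},\frac{\bb(\chi)}{\sqrt n}\right)\longrightarrow\frac{\E f(\oo(B),\bb(B))}{\E J},
\end{equation}
where $B$ is run until time $1$. The same holds for all words of length $n$ under $m_*$, with the limit multiplied by $C_*$.
\end{lem}
\begin{proof}
Suppose that two consecutive irreducible factors of a cone word are the single letters $\Ho$ and $\Co$. For any $S$ as above, one of them is active. Indeed, if $\Ho$ is inactive, then the top is a $\cb$ and remains the top. Grouping the factors in pairs and using $G=1$, we get
\[
C_*\le\sum_{j\geq0}\left(1-uv(1-\max(x,y))\right)^{\lfloor j/2\rfloor}<\infty .
\]

For~\eqref{eq-shape}, stop an iid sequence of blocks at the first block boundary after time $n-n^{1/4}$. The minima of the walk are attained at block boundaries. So, by Donsker's theorem and the law of large numbers for $J$, the rescaled pair $(\oo,\bb)$ of the stopped chain converges in law. The overshoot is tight. Therefore the conditional probability that $n$ is a block boundary tends in probability to $1/\E J$. The remaining letters change $(\oo,\bb)$ by $O(n^{1/4})$. This proves~\eqref{eq-shape}. The last assertion follows from Lemma~\ref{lem-decomp}, \eqref{eq-submult} and dominated convergence.
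\end{proof}

\begin{lem}\label{lem-tail}
For $n\geq1$ and $R\geq0$, we have $m_*^n\left(\|\oo\|+\|\bb\|\ge R\sqrt n\right)\le Ce^{-cR}$.
\end{lem}
\begin{proof}
The coordinate $\bb_i(w)$ is the largest partial sum of the values of $\xi_i$ over the blocks of $w$, read from the right. There are at most $n$ blocks. Since $\xi_i\le1$ is centered with finite variance, $\E e^{\xi_i/\sqrt n}\le e^{C/n}$. Doob's inequality and $C_*<\infty$ give the bound for $\bb$.

For $\oo_i$, call a word a \emph{descent} if the $i$th coordinate of its walk first reaches $-\lceil\sqrt n\rceil$ at its last letter. Every descent of length at most $j$ can be extended to length $j$ by a chain, and the chains of any given length have weight bounded below. By~\eqref{eq-submult}, the descents of length at most $j$ have $m_*$-weight at most $Cm_*^j(\oo_i\ge\sqrt n)$. This is bounded. By Lemma~\ref{lem-mass}, it is at most $1/4$ for $j=\lfloor\eta n\rfloor$, if $\eta$ is a small constant and $n$ is large.

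A word of length $n$ with $\oo_i\ge R\lceil\sqrt n\rceil$, $R\in\mathbb N$, consists of $R$ descents and a remainder. At most $1/\eta$ of the descents are longer than $\eta n$. So these words have weight at most $2^RC^{1+1/\eta}4^{-(R-1/\eta)}$. For bounded $n$ the lemma is trivial.
\end{proof}

\subsection{Upper bounds for cone events}

The next proof uses the decomposition into geometric scales of~\cite[Section 3.2]{GMS}. There it gives lower bounds. To get upper bounds we keep track of a moment of the endpoint.

\begin{prop}\label{prop-upper}
For each $a\in(0,\mu)$, uniformly in $n\geq1$ and $r\ge0$,
\[
m_*^n(\|\oo\|\le r)+m_*^n(\|\bb\|\le r)\preceq\left((1+r)^2/n\right)^a .
\]
\end{prop}
\begin{proof}
We treat $\oo$. For $\bb$ one exchanges the roles of $\oo$ and $\bb$ and adds letters on the left instead of the right.

We first claim that there is a constant $C_1\geq1$ such that for every $N$, all $j\ge j_0(N)$, and all $s\ge\sqrt{j/(2N)}$,
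\begin{equation}\label{eq-onestep}
\sum_{|w'|=j,\ \|\oo(w')\|\le s}m_*(w')\left(s+\sqrt j+\|\bb(w')\|\right)^{2a}\le C_1s^{2a}.
\end{equation}
For $s\ge\sqrt j$ this follows from Lemma~\ref{lem-tail}. For $s<\sqrt j$, Lemma~\ref{lem-mass} and~\eqref{eq-Pi} give $m_*^j(\|\oo\|\le s)\le C(s/\sqrt j)^{2\mu}$ for $j\ge j_0(N)$, with $C$ independent of $N$. Then~\eqref{eq-onestep} follows from H\"older's inequality with exponent $\mu/a$ and Lemma~\ref{lem-tail}.

Now put
\[
\Phi(n)=\sum_{|w|=n,\ \|\oo(w)\|\le r}m_*(w)\,s(w)^{2a},\qquad s(w)=\sqrt{|w|}+r+\|\bb(w)\| .
\]
If $\|\oo(ww')\|\le r$, then $\|\oo(w)\|\le r$ and $\|\oo(w')\|\le s(w)$. Also $s(ww')\le s(w)+\sqrt{|w'|}+\|\bb(w')\|$. So~\eqref{eq-submult} and~\eqref{eq-onestep} give $\Phi(n')\le C_1\Phi(n)$ whenever $n\ge j_0$ and $2\le n'/n\le2N$.

Let $n_0=\max(j_0,\lceil r\rceil^2)$. Lemma~\ref{lem-tail} gives $\Phi(n_0)\preceq n_0^a$. Any $n\geq2n_0$ can be reached from $n_0$ in at most $1+\log(n/n_0)/\log N$ steps of the above kind. Hence
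\[
m_*^n(\|\oo\|\le r)\le n^{-a}\Phi(n)\preceq(n_0/n)^{a-\log C_1/\log N}.
\]
Since $N$ and $a<\mu$ are arbitrary, the proposition follows.
\end{proof}

\begin{cor}\label{cor-moments}
Let $\Omega$ be the largest norm attained by the walk of a random block. Then $\PP(J>n)\le n^{-\mu+o(1)}$ and $\PP(\Omega>r)\le r^{-2\mu+o(1)}$.
\end{cor}
\begin{proof}
Consider the chains of length $n'+n$ whose last block is longer than $n$. As $n'\to\infty$, their weight tends to $\PP(J>n)/\E J$. Each of them is a chain of length $n'$ followed by a cone word of length $n$. By~\eqref{eq-submult}, $\PP(J>n)\le m_*^n(\bb=0)$, which gives the first bound.

For $\delta>0$, apply Lemma~\ref{lem-tail} to each prefix of a block. This shows that $\PP(J\le r^{2-\delta},\,\Omega>r)$ decays faster than any power of $r$, and the second bound follows.
\end{proof}

\subsection{Coupling and local estimates}

The \emph{forward walk} is the walk of an iid sequence of blocks, laid down from left to right. For the \emph{backward walk}, we lay the blocks down from right to left, read the letters in this direction, and subtract their steps. We write $X$ for either walk, with time measured in letters. Let $T(s)$ be the first block boundary at or after time $s$.

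\begin{lem}\label{lem-coupling}
There is a constant $c_0\in(0,(\mu-1)/4]$ such that, for each $n$, the walk $X$ can be coupled with $B$ so that the following holds with probability $1-O(n^{-c_0})$. All blocks up to time $T(n)$ have length at most $n^{1-c_0}$, and
\[
\max_{j\le T(n)}\left\|n^{-1/2}(X_j-X_0)-B(\min(j/n,1))\right\|\le n^{-c_0}.
\]
\end{lem}
\begin{proof}
Since $\mu>1$, Corollary~\ref{cor-moments} gives $\E J^{1+\delta}+\E\Omega^{2+2\delta}<\infty$ for some $\delta>0$. So for some $c>0$, each of the following holds for the first $n$ blocks with probability $1-O(n^{-c})$.

By Markov's inequality, all these blocks have $J\le n^{1-c}$ and $\Omega\le n^{1/2-c}$. By the von Bahr--Esseen and Doob inequalities, the partial sums of $J-\E J$ are at most $n^{1-c}$ in absolute value. Finally, the partial sums of $\xi$ stay within $n^{1/2-c}$ of a Brownian motion with the same covariance. This last statement is the strong approximation for centered steps with a moment of order greater than $2$; see~\cite[Lemma 17]{DW15}. We conclude using the modulus of continuity of Brownian motion.
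\end{proof}

For the rest of the paper we fix
\begin{equation}\label{eq-ep}
\ep=c_0/3,\qquad\text{so that}\qquad \ep\mu\le c_0/2\le(\mu-1)/8,
\end{equation}
and $\ell$ denotes an integer with $\ell\asymp n^{1-\ep}$. A chain is \emph{$\ell$-short} if all its blocks have length at most $\ell$. By Corollary~\ref{cor-moments}, $n\PP(J>\ell)=O(n^{-c})$.

\begin{lem}\label{lem-local}
Let $U_n(z)$ be the weight of the $\ell$-short chains of length $n$ with $D=z$.
\begin{enumerate}
\item Uniformly over $z\in\mathbb Z^2$ with $z_1+z_2\equiv n\pmod2$, we have $nU_n(z)=(2/\E J)\varphi_1(z/\sqrt n)+o(1)$.
\item For fixed $R$, the chains counted by $U_n(z)$ whose walk has diameter at least $R\sqrt n$ have weight at most $(Ce^{-cR^2}+o(1))/n$, uniformly in $z$.
\item We have $\sup_z m_*^n(D=z)\preceq1/n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We extract a Bernoulli part from the steps, as in~\cite{McD79}. Let $j=\lfloor n/(2\E J)\rfloor$. By Bernstein's inequality, the sum of $j$ copies of $\min(J,\ell)$ is at least $n$ with probability at most $e^{-cn/\ell}$. So, up to a weight which decays faster than any power of $n$, our chains have at least $j$ blocks. Up to another such weight, they have at least $cn$ blocks in each of the classes $\{\hb,\cb\}$ and $\{\hb\Co\Co,\hb\cb\Co\}$. All four of these blocks have positive weight, since $y>0$.

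Condition on the positions of the blocks of each class and on all other blocks. Then $D$ is a constant plus $N_1(1,-1)+N_2(0,2)$, where $N_1,N_2$ are independent binomial variables with between $cn$ and $n$ trials. The two vectors generate the lattice of points with even coordinate sum. Hence $U_n(z)\preceq1/n$, and $U_n(z)$ changes by $O(n^{-3/2})$ when $z$ is shifted by either vector. So $nU_n$ is bounded and uniformly Lipschitz as a function of $z/\sqrt n$. By~\eqref{eq-shape} and $n\PP(J>\ell)\to0$, the rescaled measure $U_n$ converges weakly to $\varphi_1(z)\,dz/\E J$. This proves (1).

(2) One of the two halves of the walk has diameter at least $R\sqrt n/2$. Reveal blocks from that end of the chain until this half is covered. By Lemma~\ref{lem-coupling}, the diameter is this large with probability at most $Ce^{-cR^2}+o(1)$. The rest of the chain has a prescribed displacement and a prescribed length, which is at least $n/3$. So it contributes $O(1/n)$ by (1).

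(3) Call a word of length $j$ \emph{good} if it is a cone word of length at most $j/2$ followed by a $\lceil j^{1-\ep}\rceil$-short chain. By Proposition~\ref{prop-upper} and Corollary~\ref{cor-moments}, the words which are not good have $m_*$-weight $O(j^{-c})$. By (1), the good words with a given displacement have $m_*$-weight $O(1/j)$.

Cut a word of length $n$ into $\lceil1/c\rceil$ nearly equal pieces. The words with no good piece have weight $O(1/n)$. If some piece is good, its displacement is determined by $z$ and by the other pieces, and we again get $O(1/n)$.
\end{proof}

\section{Convergence conditioned to stay in the quadrant}\label{sec-meander}

\subsection{Statement and overview of the proof}

In this section $X$ is either the forward walk started at $0$, or the backward walk started at $e_i$ for $i\in\{1,2\}$. The forward walk along a chain $\chi$ stays in $\Qd$ if and only if $\oo(\chi)=0$. The backward walk does so if and only if $\bb(\chi)\le e_i$. In both cases it is enough to check this at block boundaries. Let $E_n(\ell)$ be the event that $X$ stays in $\Qd$ until time $T(n)$ and that the chain up to this time is $\ell$-short. Let $X^n(s)=n^{-1/2}X_{ns}$ for $s\in[0,1]$, with linear interpolation.

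The last letters of an excursion consume the bottom of the stack, so we need to keep track of it. Let $\beta$ be a cone word and $\chi$ a chain. Let $S$ be the subword of the stack of $\chi$ formed by its oldest $\oo_1(\beta)$ letters $\hb$ and its oldest $\oo_2(\beta)$ letters $\cb$. Define
\begin{equation}\label{eq-Y}
Y_\beta(\chi)=m(S\beta)/m(S)\le m_*(\beta),
\end{equation}
with $Y_\beta(\chi)=0$ if the stack has too few burgers. For the forward walk, $Y_\beta(s)$ denotes the value of $Y_\beta$ for the chain up to time $T(s)$.

\begin{prop}\label{prop-meander}
There are constants $V_\beta,V_1',V_2'\in[0,\infty)$ such that the following holds for every sequence $\ell\asymp n^{1-\ep}$ and every bounded Lipschitz function $F$ on $C([0,1],\mathbb R^2)$. For the forward walk and for the backward walk from $e_i$, respectively,
\[
n^\mu\,\E\left[Y_\beta(n)F(X^n);E_n(\ell)\right]\to V_\beta\,\E F(\widehat B),\qquad
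n^\mu\,\E\left[F(X^n);E_n(\ell)\right]\to V_i'\,\E F(\widehat B).
\]
Moreover, $V_\emptyset>0$ and $V_2'>0$.
\end{prop}

To prove this, we stop the walk at time $T(\ell)$ and replace the rest of it by Brownian motion. The errors have a polynomial gain, which absorbs the factors $n^{o(1)}$ of Section~\ref{sec-estimates}. It follows that the normalized probabilities form a Cauchy sequence, with a polynomial rate. A lower bound with the correct exponent is then enough to show that the limit is positive.

\subsection{Comparison with Brownian motion}

Let $A_\ell$ be the event that the chain up to time $T(\ell)$ is $\ell$-short, and that $X$ is in $\Qd$ at all block boundaries strictly before time $\ell$. Let $H_n(z)$ be the event that between times $T(\ell)$ and $T(n)$ the walk stays in $z+\Qd$ and all blocks have length at most $\ell$. Thus $E_n(\ell)=A_\ell\cap H_n(0)$.

\begin{lem}\label{lem-compare}
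Let $Y$ be a function of the chain up to time $T(\ell)$, with values in $[0,1]$. Uniformly in $Y$, in $n'\asymp n$, and in $z$ with $\|z\|\preceq n^{1/4}$,
\begin{equation}\label{eq-compare}
\E\left[Y;A_\ell\cap H_{n'}(z)\right]=(n')^{-\mu}\,\E\left[Y\Psi(X_{T(\ell)});A_\ell\right]+O(n^{-\mu-\ep/2}).
\end{equation}
\end{lem}
\begin{proof}
Sum over the last block boundary $s<\ell$. Proposition~\ref{prop-upper} and Corollary~\ref{cor-moments} give, for each $a\in(1,\mu)$,
\[
\PP(A_\ell)\preceq\sum_{s<\ell}(1+s)^{-a}(\ell-s)^{-a}\preceq\ell^{-a}.
\]
So $\PP(A_\ell)\le n^{-\mu+\ep\mu+o(1)}$. On $A_\ell$ we have $T(\ell)\le2\ell$. By Lemma~\ref{lem-tail}, we may assume that the walk up to time $T(\ell)$ has norm at most $\ell^{1/2}n^{\ep/20}$, at a cost which decays faster than any power of $n$.

Write $\zeta=X_{T(\ell)}$. By Lemma~\ref{lem-coupling} and the Lipschitz property of $\Pi$, the conditional probability of $H_{n'}(z)$ given the past is
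\begin{equation}\label{eq-conditional}
\Pi\left(\zeta/\sqrt{n'-T(\ell)}\right)+O(n^{-c_0}).
\end{equation}
Here we used $n^{1-c_0}=o(\ell)$ and $c_0<1/4$. By~\eqref{eq-Pi}, and since $2\mu+2<5$, this equals
\[
(n')^{-\mu}\Psi(\zeta)+O\left(n^{-\ep\mu-3\ep/4}+n^{-c_0}\right).
\]
Multiplying the error by $\PP(A_\ell)$ and using~\eqref{eq-ep} gives~\eqref{eq-compare}.
\end{proof}

For $z\in\Qd$, the events $H_{n'}(z)\subset H_{n'}(0)\subset H_{n'}(-z)$ are nested. Taking $Y=1$ in~\eqref{eq-compare}, we get, for $\|z\|\preceq n^{1/4}$,
\begin{equation}\label{eq-shift}
\PP\left(A_\ell\cap H_{n'}(-z)\setminus H_{n'}(z)\right)=O(n^{-\mu-\ep/2}).
\end{equation}

\begin{lem}\label{lem-truncation}
If $\ell<\ell'$ are both of order $n^{1-\ep}$, then $\PP(E_n(\ell')\setminus E_n(\ell))=O(n^{-\mu-\ep/2})$.
\end{lem}
\begin{proof}
Suppose that the first block longer than $\ell$ starts after $s$ letters. Staying in $\Qd$ until then, with a block boundary at time $s$, has probability at most $C(1+s)^{-a}$ for each $a<\mu$. The long block has probability at most $n^{-\mu+\ep\mu+o(1)}$. Summing over $s>n^{1/4}$ gives a further factor $n^{-(\mu-1)/4+o(1)}$.

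Now let $s\le n^{1/4}$. A block increases at most one coordinate of the walk. So after the long block, one coordinate is at most $n^{1/4}+1$. By Lemma~\ref{lem-coupling}, the walk then stays in $\Qd$ until time $n$ with probability $O(n^{-c_0})$. In both cases~\eqref{eq-ep} gives the required bound.
\end{proof}

\subsection{Lower bound and identification of the limit}

\begin{lem}\label{lem-lower}
For the forward walk, and for the backward walk from $e_2$, we have $\PP(E_n(\ell))\ge n^{-\mu-o(1)}$.
\end{lem}
\begin{proof}
We argue as in~\cite[Section 3.2]{GMS}. Fix a large $N$. Choose lengths $n_0<n_1<\dots<n_k=n$ with consecutive ratios in $[2,2N]$ and $k\le1+\log n/\log N$, where $n_0=2j+2$ is a large constant depending on $N$.

For the forward walk, start with the chain $\hb^{j+1}\cb^{j+1}$. At stage $i$, append an $\ell$-short chain of length $n_{i+1}-n_i$ with $\oo\le\sqrt{n_i}\,\one$ and $\bb\ge\sqrt{n_{i+1}}\,\one$. The resulting chain has $\oo=0$. By~\eqref{eq-shape}, \eqref{eq-Pi}, convergence to the meander, and $n\PP(J>\ell)\to0$, the available chains at each stage have weight at least $cN^{-\mu}$, with $c$ independent of $N$. The total weight is therefore at least a constant times $(cN^{-\mu})^k$. Since $N$ is arbitrary, this is the claim.

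For the backward walk, start with the chain $\hb\Co^j\cb\Ho^j$, which has $\bb=e_2$ and $\oo=(j-1,j)$. Add chains on the left, with the roles of $\oo$ and $\bb$ exchanged.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-meander}]
We treat the forward walk. The backward case is the same, with $Y_\beta$ replaced by $1$. Let $z=\oo(\beta)$. On $A_\ell\cap H_{n'}(z)$ the burgers which enter~\eqref{eq-Y} are not touched after time $T(\ell)$, so $Y_\beta(n')=Y_\beta(\ell)$. By~\eqref{eq-shift} and Lemma~\ref{lem-compare}, for $n'\in[n,2n]$,
\[
(n')^\mu\,\E\left[Y_\beta(n');E_{n'}(\ell)\right]=\E\left[Y_\beta(\ell)\Psi(X_{T(\ell)});A_\ell\right]+O(n^{-\ep/2}).
\]
The main term on the right does not depend on $n'$. Put $f(n)=n^\mu\E[Y_\beta(n);E_n(\lceil n^{1-\ep}\rceil)]$. By Lemma~\ref{lem-truncation}, $f(n')-f(n)=O(n^{-\ep/2})$ for $n'\in[n,2n]$. Summing over dyadic scales gives
\[
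f(n)=V_\beta+O(n^{-\ep/2})
\]
for some $V_\beta\geq0$. By Lemma~\ref{lem-truncation}, the limit is the same for any $\ell\asymp n^{1-\ep}$. If $V_\emptyset$ or $V_2'$ were zero, this estimate would contradict Lemma~\ref{lem-lower}.

It remains to insert $F$. In the setting of the proof of Lemma~\ref{lem-compare}, the walk up to time $T(\ell)$ has duration $o(n)$ and size $o(\sqrt n)$. By the coupling and convergence to the meander, the conditional expectation of $F(X^n)1_{H_n(0)}$ given this part of the walk is
\[
\Pi\left(\zeta/\sqrt{n-T(\ell)}\right)\left(\E F(\widehat B)+o(1)\right)+O(n^{-c_0}),
\]
uniformly. We compare with~\eqref{eq-conditional} and use $n^{-c_0}\PP(A_\ell)=o(n^{-\mu})$ to conclude.
\end{proof}

\section{Convergence conditioned on the empty reduced word}\label{sec-excursion}

In this section we prove the main results. We first show that an excursion has no long cone subword, except near its end. The excursion is then an $\ell$-short chain up to a bounded number of letters at each end, and we can apply Proposition~\ref{prop-meander} at both ends of this chain.

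By Corollary~\ref{cor-moments} and the pigeonhole principle, we can choose $\ell\in[n^{1-\ep},2n^{1-\ep}]$ so that
\begin{equation}\label{eq-ell}
\PP(J=\ell)\le n^{-(1-\ep)(1+\mu)+o(1)}=o(n^{-\mu}).
\end{equation}
For an excursion of length $2n$, let $\tau$ be the first time at which the last $\ell$ letters form a cone word. Every suffix of an excursion is a cone word, so $\tau\le2n$.

\subsection{Absence of macroscopic cone times}

\begin{lem}\label{lem-bulk}
The excursions of length $2n$ with $\tau\le2n-n^{1/4}$ have total weight $o(n^{-1-2\mu})$.
\end{lem}
\begin{proof}
Write the excursion as $w_1w_2w_3$, with lengths $s=\tau-\ell$, $\ell$, and $r=2n-\tau\ge n^{1/4}$. Then $\oo(w_1)=0$ and $\bb(w_2)=\bb(w_3)=0$. For large $n$, either $s$ or $r$ is at least $3n/4$. We bound the weight by~\eqref{eq-submult}, Proposition~\ref{prop-upper} and Lemma~\ref{lem-local}(3), and we omit factors $n^{o(1)}$.

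Suppose that $s\ge3n/4$. Cut off the last $\lfloor n/4\rfloor$ letters of $w_1$. Their displacement is determined by all the other letters, so they contribute $1/n$. The weight is at most
\[
\sum_{r\ge n^{1/4}}n^{-\mu}\,n^{-1}\,\ell^{-\mu}\,r^{-\mu}\preceq n^{-1-2\mu+\ep\mu-(\mu-1)/4}.
\]

Suppose that $r\ge3n/4$. Cut $w_3$ into three nearly equal pieces. The stack at time $\tau$ has at most $s$ burgers, so the first piece has $\|\oo\|\le s$. The second piece has a prescribed displacement, and the third is a cone word. The weight is at most
\[
\sum_{s\geq0}(1+s)^{-\mu}\,\ell^{-\mu}\min\left(1,(1+s)^{2\mu}n^{-\mu}\right)n^{-1}n^{-\mu}\preceq n^{-1-2\mu+\ep\mu-(\mu-1)/2}.
\]
By~\eqref{eq-ep}, both exponents are strictly less than $-1-2\mu$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm-count} and~\ref{thm-limit}}

Let $F$ be a bounded Lipschitz function on $C([0,2],\mathbb R^2)$. We will show that
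\begin{equation}\label{eq-goal}
n^{1+2\mu}\sum_{\text{excursions }w,\ |w|=2n}m(w)F(Z^n)\longrightarrow C\,\E F(\dot B),
\end{equation}
where
\begin{equation}\label{eq-constant}
C=\frac{2\Lambda}{\E J}\Big(\sum_{\text{excursions }\alpha}m(\alpha)\Big)\Big(\sum_{\text{cone words }\beta}V_\beta\Big)\left(xuV_1'+yvV_2'\right).
\end{equation}
The two sums are finite by Lemma~\ref{lem-mass}, since excursions are cone words and $V_\beta\le m_*(\beta)V_\emptyset$. By Proposition~\ref{prop-meander}, $C>0$. Since $2\mu=\kappa/4$, taking $F=1$ gives Theorem~\ref{thm-count}. Taking the ratio with this case gives Theorem~\ref{thm-limit}.

\emph{Step 1: decomposition.} By Lemma~\ref{lem-bulk}, we may assume that $\tau>2n-n^{1/4}$. Apply Lemma~\ref{lem-decomp} to the first $\tau-1$ letters. A cone subword which ends inside a block cannot contain the first letter of that block. Conversely, all letters of a block after the first form a cone word. So these excursions correspond bijectively to the words $\alpha\chi\mathsf O\beta$ of length $2n$ with the following properties.
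\begin{enumerate}
\item $\alpha$ is an excursion with $|\alpha|<\ell$, and $\beta$ is a cone word with $|\beta|<n^{1/4}$.
\item $\mathsf O$ is an order, which we say has type $i=1$ if it is $\Ho$ and $i=2$ if it is $\Co$.
\item $\chi$ is an $\ell$-short chain with $\oo(\chi)=0$ and $D(\chi)=z+e_i$, where $z=\oo(\beta)$.
\item The last $\ell$ letters of $\chi\mathsf O$ form a cone word.
\end{enumerate}
Condition (4) says that the backward walk along $\chi$ from $e_i$ satisfies $A_\ell$.

Suppose that the last block of $\chi$ is shorter than $\ell$. Then (4) forces $\mathsf O$ to be matched to its first letter, so $\mathsf O$ is active. The weight of the excursion is then
\begin{equation}\label{eq-weight}
m(\alpha)\,m(\chi)\,p_i\,Y_\beta(\chi),\qquad p_1=xu,\quad p_2=yv .
\end{equation}
In all cases, the weight is at most $m(\alpha)m(\chi)m_*(\beta)$.

\emph{Step 2: domination.} Fix $\eta\in(0,1/2]$ and let $n'=\lfloor(1-\eta)n\rfloor$. Write $\chi=\chi_1\chi_2\chi_3$, where $\chi_1$ is the shortest initial sequence of blocks of length at least $n'$, and $\chi_3$ is the shortest such final sequence. Summing over $\chi_1$ and $\chi_3$ with weight $m$ amounts to taking the expectation over independent forward and backward walks, each stopped at $T(n')$. The constraints are as follows.
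\begin{itemize}
\item The forward walk satisfies $E_{n'}(\ell)$.
\item The backward walk from $e_i$ satisfies $A_\ell\cap H_{n'}(-z)$.
\item The middle chain $\chi_2$ is $\ell$-short and keeps the walk in $\Qd$. It has a prescribed length $2\eta n+O(\ell)$, and a prescribed displacement of the correct parity.
\end{itemize}

Take $\eta=1/2$. By Proposition~\ref{prop-meander}, \eqref{eq-shift} and Lemma~\ref{lem-local}(1), the total weight for given $\alpha,\beta,i$ is at most
\[
Cm(\alpha)m_*(\beta)\,n^{-\mu}\,n^{-\mu}\,n^{-1},
\]
uniformly in $\alpha$ and $\beta$. This bound is summable. If the last block of $\chi$ has length exactly $\ell$, one factor $n^{-\mu}$ can be replaced by $\PP(J=\ell)$. By~\eqref{eq-ell}, such words are negligible, so we may use~\eqref{eq-weight} in all cases.

By dominated convergence, it remains to prove that for fixed $\alpha,\beta,i$,
\begin{equation}\label{eq-fixed}
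n^{1+2\mu}\sum_\chi m(\chi)Y_\beta(\chi)F(Z^n)\longrightarrow\frac{2\Lambda}{\E J}\,V_\beta V_i'\,\E F(\dot B),
\end{equation}
where $\chi$ ranges over the chains of the right length which satisfy (3) and (4).

\emph{Step 3: joining the two ends.} Now let $\eta$ be small. By~\eqref{eq-shift}, we may replace the event for the backward walk by $E_{n'}(\ell)$. By Lemma~\ref{lem-tail}, we may assume that the walk moves by $o(\sqrt n)$ between times $n'$ and $T(n')$. Proposition~\ref{prop-meander} then shows the following. After multiplication by $n^{2\mu}$ and weighting by $Y_\beta(\chi_1)$, the joint law of the two rescaled walks converges to $(1-\eta)^{-2\mu}V_\beta V_i'$ times the law of two independent meanders of duration $1-\eta$. Let $\zeta$ and $\zeta'$ be the endpoints of these meanders.

By Lemma~\ref{lem-local}(1), $n$ times the weight of all $\ell$-short chains $\chi_2$ with the prescribed length and displacement is $(2/\E J)\varphi_{2\eta}+o(1)$, with $\varphi_{2\eta}$ evaluated at the rescaled displacement. We set aside two kinds of configurations.

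The first kind are those where the rescaled walk of $\chi_2$ has diameter at least $\eta^{1/4}/2$. By Lemma~\ref{lem-local}(2), their contribution to the left side of~\eqref{eq-fixed} is asymptotically at most $C\eta^{-1}\exp(-c\eta^{-1/2})$.

The second kind are those where the rescaled endpoint of $\chi_1$ is within distance $\eta^{1/4}$ of $\partial\Qd$. Since $\zeta'$ has a bounded density, their contribution is asymptotically at most
\[
C\,\E\left[\varphi_{2\eta}(\zeta'-\zeta);\ \operatorname{dist}(\zeta,\partial\Qd)\le\eta^{1/4}\right]\preceq\PP\left(\operatorname{dist}(\zeta,\partial\Qd)\le\eta^{1/4}\right).
\]
Both bounds tend to $0$ with $\eta$.

For all other configurations and large $n$, the walk automatically stays in $z+\Qd$ during $\chi_2$. It also stays there during $\chi_3$, so $Y_\beta(\chi)=Y_\beta(\chi_1)$. Replacing the middle part of the path by a line segment changes $F$ by $O(\eta^{1/4})$. Therefore every limit point of the left side of~\eqref{eq-fixed} is within $o_\eta(1)$ of
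\[
\frac{2}{\E J}\,V_\beta V_i'\,(1-\eta)^{-2\mu}\,\E\left[\varphi_{2\eta}(\zeta'-\zeta)\,F(\text{the two meanders joined by a segment})\right],
\]
where $o_\eta(1)\to0$ as $\eta\to0$. The same two kinds of configurations are negligible when $\chi_2$ is replaced by a Brownian bridge. So, by~\eqref{eq-excursion}, this expression is also within $o_\eta(1)$ of the right side of~\eqref{eq-fixed}. Letting $\eta\to0$ proves~\eqref{eq-fixed}, and hence~\eqref{eq-goal}. \qed

\begin{proof}[Proof of Corollary~\ref{cor-dfinite}]
The number $2\cos(8\pi/\kappa)=q-2$ is rational and lies in $(-2,-1)$, so it is not an algebraic integer. Hence $\kappa$ is irrational. If $d$ is a common denominator of $x$ and $y$, then $d^n\mathcal Z_n(x,y)$ is an integer by~\eqref{eq-activity}. By~\cite[Theorem 3]{BRS14}, an integer sequence which is asymptotic to $C\rho^nn^a$, with $C>0$ and $a$ irrational, does not have a D-finite generating function. The corollary now follows from Theorem~\ref{thm-count}.
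\end{proof}

\appendix

\section{Index of symbols}\label{sec-index}

\begin{itemize}
\item $a_1,a_2$, $D$, $\oo$, $\bb$: Section~\ref{sec-model}.
\item $m$, $W$, $G$, $L$, $K$, $\xi$, $J$, $B$, $\mu$: Section~\ref{sec-critical}.
\item $\Pi$, $\Psi$, $\widehat B$, $\dot B$, $\varphi_s$, $\Lambda$: Section~\ref{sec-bm}.
\item $m_*$, $X$, $T(s)$, $c_0$, $\ep$, $\ell$: Section~\ref{sec-estimates}.
\item $E_n(\ell)$, $A_\ell$, $H_n(z)$, $Y_\beta$, $V_\beta$, $V_i'$: Section~\ref{sec-meander}.
\end{itemize}

\end{document}
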